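\documentclass[prd,aps,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Gravitational wave memory determines the interior of a static and spherically symmetric compact object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The memory that a gravitational wave pulse leaves in the separation of nearby geodesics has been proposed as a way of telling compact objects apart. The evidence so far is numerical, uses a prescribed pulse metric, and applies only when the exterior geometries differ. This article treats pulses that solve the linearised field equations, on backgrounds whose axial perturbations obey the Regge-Wheeler equation. We obtain the displacement and velocity memory of circular geodesics in closed form. We then prove that the memory of one unknown pulse, recorded in a shell of orbits, determines the static geometry inside the shell: down to the centre of a star, down to the horizon of a black hole, or through the throat of a wormhole. In a Schwarzschild exterior the shell may be arbitrarily thin. Two multipoles suffice, and in general one does not. A single relative phase, measured between two radii and independent of the pulse, separates black holes from non-absorbing stars of any compactness. Finally, the memory of the Damour-Solodukhin wormhole crosses the Schwarzschild value infinitely often as its hair tends to zero.
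\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Gravitational wave (GW) detections and horizon-scale images \cite{LIGO,EHT} agree with the black holes of general relativity. They mainly probe the geometry outside the photon sphere, however, and many horizonless objects share that geometry \cite{CP}. One would like an observable that sees further in. A candidate is the \emph{memory effect}, the lasting change in the relative position and velocity of free particles after a GW has passed \cite{ZP,BG}. We use the term in this broad sense of a persistent observable \cite{FGHN}.

Building on \cite{CBC}, Bhattacharya and Ghosh \cite{source} added the term $rH(t)(d\theta^2-\sin^2\theta\,d\phi^2)$ to several black hole and wormhole metrics and integrated pairs of geodesics numerically. Each geometry gave a different memory curve. They expected all these curves to stay on one side of the Schwarzschild curve, and they cautioned that memory cannot separate a black hole from another object with the same exterior. Acharyya and Kar \cite{AK} recently carried out a similar numerical study for regular black holes. As they note for the retarded-time version, the added term needs its own matter source. On Schwarzschild it gives $\delta R_{t\theta}=H'(t)\cot\theta/r$. Since such a pulse is prescribed and never scatters off the object, it carries no information about the interior.

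Waves that do scatter are known to carry some. A reflecting surface produces echoes \cite{Mark,Bueno} and resonances during an inspiral \cite{CRK,CD}, and Deppe \emph{et al.} \cite{Deppe} computed the nonlinear memory of echoes for particular reflectivity models. Inverse problems have been studied with spectra or scattering coefficients as the given data \cite{VK,DN,ASSV}. To our knowledge, it has not been shown that memory determines the object.

In this work we show that it does. We let the pulse solve the linearised field equations and keep the observables of \cite{source}, namely the radial separation of two neighbouring geodesics and its rate of change. There are three results.
\begin{enumerate}
\item The memory of circular geodesics in a shell determines the whole static metric inside that shell (Theorem \ref{thm:main}). One pulse is enough, its waveform need not be known, and no parametrised family of metrics is assumed. This replaces the case by case comparison of \cite{source,AK} by a uniqueness theorem, and it covers objects with identical exteriors.
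\item The displacement memory at one radius and the velocity memory at a second radius have a ratio that does not depend on the pulse. This ratio is real for every star and non-real for every black hole or wormhole (Theorem \ref{thm:phase}).
\item For such pulses Schwarzschild is not a one-sided benchmark (Theorem \ref{thm:DS}).
\end{enumerate}
We use several known ideas. A bound orbit responds to a GW at its resonant frequencies \cite{Mashhoon,Turner}. Two sensors tuned to one frequency measure an impedance whatever the source, as in the two-microphone method of acoustics \cite{CB}; see \cite{Feiz} for one-dimensional inverse problems with unknown initial data. The impedance determines the potential by the Borg-Marchenko theorem \cite{Borg,Marchenko,Bennewitz}. The new step is to show that the displacement and velocity memories are two such sensors, and that they are independent for every multipole.

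Section \ref{sec2} sets up the pulse and solves the geodesic equations. Section \ref{sec3} treats black holes, and section \ref{sec4} treats stars and wormholes. In section \ref{sec5} we compare two arbitrary geometries and prove the uniqueness theorem. Section \ref{sec6} discusses the limits of the results. We set $G=c=1$ and work to first order in the wave amplitude.

\section{Geodesic evolution with and without a gravitational wave pulse}\label{sec2}

\subsection{Backgrounds and circular geodesics}

We write the line element as
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{g}+r^2d\Omega_2^2=f\,(-dt^2+dx^2)+r^2d\Omega_2^2,\qquad x_-<x<\infty. \label{metric}
\end{equation}
The second form remains valid through a throat. Subscripts $t,x,r$ denote derivatives. The functions $f(x)$ and $r(x)$ are positive, continuous and piecewise smooth with finitely many breaks, so thin layers of matter are allowed. For $\ell\ge2$ define
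\begin{equation}
w=\frac{f}{r^2},\qquad \mu^2=(\ell-1)(\ell+2),\qquad V_\ell=\mu^2w+r\Big(\frac1r\Big)_{xx}. \label{pot}
\end{equation}
A thin layer contributes a delta function to $V_\ell$. The end $x\to\infty$ is asymptotically flat, and the other end is of one of three kinds.
\begin{itemize}
\item \emph{Star}: $x_-$ is finite and is a regular centre, so that $V_\ell=\ell(\ell+1)/(x-x_-)^2+O(1)$. This includes gravastars.
\item \emph{Black hole}: $x_-=-\infty$, where $f\to0$ and $r$ has a finite positive limit.
\item \emph{Wormhole}: $x_-=-\infty$, where $r\to\infty$.
\end{itemize}
At each infinite end we assume $V_\ell=O(x^{-2})$.

In the absence of a wave, an equatorial geodesic with specific angular momentum $L$ and momentum $p$ conjugate to $x$ has energy $E=\sqrt{p^2+U}$, where $U=f+wL^2$. Circular orbits have $U_x=0$. Their orbital frequency $\Omega=wL/E>0$ and radial frequency $\kappa$ are given below, together with a useful abbreviation $\eta$:
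\begin{equation}
\Omega^2=\frac{f_r}{2r},\qquad \kappa^2=\frac{U_{xx}}{2E^2}=\frac g2\Big(f_{rr}+\frac{3f_r}{r}-\frac{2f_r^2}{f}\Big),\qquad \eta=-\Omega\,\frac{w_x}{w}. \label{freq}
\end{equation}
A \emph{shell} $S$ will mean an interval $r_a<r<r_b$, or $x_a<x<x_b$, on which the metric is smooth, $r_x>0$, and stable timelike circular orbits exist. On a shell $\Omega$, $\kappa$ and $\eta$ are positive. The unperturbed orbits already give the metric on $S$: the relation $L^2=r^3f_r/(2f-rf_r)$ fixes $f$ up to a rescaling of $t$, and $\kappa/\Omega$ then fixes $g$. The problem is to find the metric for $x<x_a$.

\subsection{The pulse}

Let $Y_{\ell m}$ be real orthonormal spherical harmonics, and let
$X_{\ell m}=\sin\theta\,\partial_\theta Y_{\ell m}\,d\phi-\partial_\phi Y_{\ell m}\,d\theta/\sin\theta$.
In Regge-Wheeler gauge an axial wave adds to (\ref{metric}) the term
\begin{equation}
h=2\,(\chi_x\,dt+\chi_t\,dx)\,X_{\ell m},\qquad \chi=r\psi(t,x), \label{pert}
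\end{equation}
where
\begin{equation}
\psi_{tt}-\psi_{xx}+V_\ell\psi=0,\qquad\text{equivalently}\qquad \chi_{tt}-r^2\Big(\frac{\chi_x}{r^2}\Big)_x+\mu^2w\chi=0. \label{RW}
\end{equation}
These are the linearised Einstein equations when the matter supplies no axial source \cite{RW,GS,BNV}. This covers vacuum, perfect fluids \cite{CF}, minimally coupled scalar fields including phantom ones \cite{BKZ}, and thin-shell gravastars \cite{Pani}. Equation (\ref{RW}) is our standing assumption on the dynamics.

A \emph{pulse} is a finite sum of axial and polar modes whose data at $t=0$ are smooth and compactly supported in $x>x_b$, away from the breaks. We assume nothing about how the polar modes interact with the object.

Consider the radial equation
\begin{equation}
-u_{xx}+V_\ell u=\omega^2u. \label{radial}
\end{equation}
Let $u_+$ be the solution with $u_+\sim e^{i\omega x}$ as $x\to\infty$. Let $u_-\sim(x-x_-)^{\ell+1}$ at the centre of a star, and $u_-\sim e^{-i\omega x}$ as $x\to-\infty$ otherwise. By the usual Volterra iteration, $u_\pm$ and their $x$ derivatives are holomorphic for $\im\omega>0$ and continuous up to real $\omega\ne0$. They are locally H\"older continuous there, because $|x|^{1/2}V_\ell$ is integrable at the infinite ends. For real $\omega$, constancy of the Wronskian gives
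\begin{equation}
\im(\bar u_+\partial_xu_+)=\omega,\qquad \im(\bar u_-\partial_xu_-)=-\vartheta\,\omega,\qquad
\vartheta=\begin{cases}0&\text{star},\\ 1&\text{black hole or wormhole}.\end{cases} \label{flux}
\end{equation}

\begin{lemma}\label{lem:pulse}
At each point of $S$, $\psi$ and $\psi_x$ tend to zero as $t\to\infty$. For $\im\omega\ge0$, $\omega\neq0$, the improper integral $\hat\psi=\int_0^\infty e^{i\omega t}\psi\,dt$ converges, as does the corresponding integral of $\psi_x$, and on $S$
\begin{equation}
\hat\psi=C(\omega)\,u_-,\qquad \widehat{\psi_x}=C(\omega)\,\partial_xu_-. \label{Cu}
\end{equation}
The function $C$ is holomorphic for $\im\omega>0$ and continuous up to real $\omega\ne0$.
\end{lemma}

\begin{proof}
The operator $\mathsf H=-\partial_x^2+V_\ell$ is in the limit point case at both ends. Its quadratic form is $\int(|\chi_x|^2+\mu^2w|\chi|^2)r^{-2}dx$, so $\mathsf H\ge0$ and $\mathsf H$ has no kernel. Hence $W=u_+\partial_xu_--u_-\partial_xu_+$ has no zero with $\im\omega>0$. By (\ref{flux}) it has no real zero $\omega\ne0$ either.

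Let $\psi_0,\psi_1$ be the initial values of $\psi,\psi_t$. For $\im\omega>0$ we have $(\mathsf H-\omega^2)\hat\psi=\psi_1-i\omega\psi_0$. The Green function then gives (\ref{Cu}) for all $x<x_b$, with
\[
C=W^{-1}\int u_+\,(\psi_1-i\omega\psi_0)\,dx .
\]

It remains to treat real $\omega$. The quadratic form controls the $L^2$ norm on the support of $\psi_1$, so $\psi_1$ lies in the domain of $\mathsf H^{-1/2}$. Thus $\psi=\re(e^{-it\sqrt{\mathsf H}}\Psi)$, where $\Psi=\psi_0+i\mathsf H^{-1/2}\psi_1$ lies in the domain of $\mathsf H$. The value and the derivative at a point of $S$ are bounded functionals on that domain. By the spectral theorem, $\psi$ and $\psi_x$ at that point are Fourier transforms in $t$ of finite measures with no atom at zero. By Stone's formula and $W\ne0$, these measures have locally H\"older densities away from zero. The Riemann-Lebesgue lemma gives the decay, and Dini's test gives convergence of the integrals at real $\omega\ne0$. By Abel's theorem their values are the limits from $\im\omega>0$.
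\end{proof}

\subsection{Displacement and velocity memory}

Put two particles on the same equatorial circular orbit in $S$, at $\phi=\Omega t$ and $\phi=\Omega t+\epsilon$. We take $0<\epsilon<2\pi/\ell$ for every $\ell$ in the pulse. Without the wave their radial separation $\Delta r$ is zero. With the wave, we combine displacement and velocity into
\begin{equation}
\mathcal Z(t)=\Delta r+\frac i\kappa\frac{d\Delta r}{dt}.
\end{equation}
To this order it makes no difference whether the particles are compared at equal $t$ or at equal proper time $\tau=ft/E$. Axial gauge transformations are tangent to the spheres, so they do not change $\mathcal Z$.

For one axial mode, let $y(\phi)=\sum_jy_je^{ij\phi}$ be the $\phi$ component of $X_{\ell m}$ on the equator. With $t$ as the time variable, the Hamiltonian of a particle is
\begin{equation}
\sqrt{p^2+U}-\frac{L}{r^2}\Big(\chi_x+\frac{p\,\chi_t}{\sqrt{p^2+U}}\Big)y(\phi).
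\end{equation}
Motion out of the plane affects $r$ only at second order. Let $\xi$ be the change in $x$ of the first particle. Linearising Hamilton's equations and using $L/(Er^2)=\Omega/f$ gives
\begin{equation}
\frac{d\,\delta L}{dt}=\frac{L}{r^2}\chi_xy',\qquad
\frac{d\xi}{dt}=\frac pE-\frac\Omega f\chi_ty,\qquad
\frac{dp}{dt}=-E\kappa^2\xi+\eta\,\delta L+Ly\Big(\frac{\chi_x}{r^2}\Big)_x ,
\end{equation}
where $y'=dy/d\phi$ and all initial values vanish. Eliminating $p$ and using (\ref{RW}), we find
\begin{equation}
\frac{d^2\xi}{dt^2}+\kappa^2(\xi-\xi_0)=\frac\Omega f\big(\mu^2w\chi y-\Omega\chi_ty'\big),\qquad
\xi_0=\frac{\Omega\eta}{f\kappa^2}\int_0^t\chi_xy'\,dt . \label{osc}
\end{equation}
It follows that
\begin{equation}
\frac{d}{dt}\Big[e^{i\kappa t}\Big(\xi-\xi_0+\frac i\kappa\frac{d\xi}{dt}\Big)\Big]
=\frac{i\Omega}{f\kappa}\,e^{i\kappa t}\Big(\mu^2w\chi y-\Omega\chi_ty'+\frac{i\eta}{\kappa}\chi_xy'\Big).
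\end{equation}
We integrate this from $0$ to $\infty$. Lemma \ref{lem:pulse} gives convergence and lets us replace $\chi_t$ by $-i\omega\hat\chi$. The change in radius is $\sqrt{fg}\,\xi$, and for the second particle $y_j$ is multiplied by $e^{ij\epsilon}$. We obtain the following.

\begin{proposition}\label{prop:memory}
Let $\omega_j=j\Omega+\kappa$. If no $\omega_j$ vanishes, then $\mathcal Z=\mathcal D+\mathcal Ae^{-i\kappa t}+o(1)$ as $t\to\infty$, where
\begin{align}
\mathcal D&=i\sqrt{\frac gf}\,\frac{\Omega\eta}{\kappa^2}\sum_{j\ne0}j\,(e^{ij\epsilon}-1)\,y_j\,\hat\chi_x(j\Omega), \label{Dfull}\\
\mathcal A&=-i\sqrt{\frac gf}\,\frac{\Omega}{\kappa}\sum_{j\ne0}(e^{ij\epsilon}-1)\,y_j\Big[\frac{j\eta}{\kappa}\,\hat\chi_x(\omega_j)-(\mu^2w-j\Omega\omega_j)\,\hat\chi(\omega_j)\Big]. \label{Afull}
\end{align}
The contribution of each $j\geq1$ has this form with no condition on the frequencies.
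\end{proposition}

Thus the \emph{displacement memory} $\mathcal D$ is a permanent offset between the mean radii. The \emph{velocity memory} $\mathcal A$ is the amplitude of a permanent oscillation, $d\Delta r/d\tau=(E\kappa/f)\im(\mathcal Ae^{-i\kappa t})+o(1)$.

We shall need only the terms with $j=k$, where from now on
\[
k=\ell-1,\qquad \mu^2=k(k+3).
\]
Removing the known nonzero factors from these terms leaves the two amplitudes
\begin{equation}
D_{\ell m}(r)=\hat\chi_x(k\Omega),\qquad A_{\ell m}(r)=\beta\,\hat\chi_x(\omega_k)-\alpha\,\hat\chi(\omega_k),\qquad
\alpha=\mu^2w-k\Omega\omega_k,\quad \beta=\frac{k\eta}{\kappa}. \label{DA}
\end{equation}
They can be extracted from a general pulse by varying the orientation of the orbit. For $R\in O(3)$, let $\mathcal Z(t;r,R)$ refer to the image under $R$ of the equatorial pair of particles.

\begin{lemma}\label{lem:sep}
If $\mathcal Z(t;r,R)$ is known for all $R$, up to terms that vanish as $t\to\infty$, then every $D_{\ell m}(r)$ and $A_{\ell m}(r)$ is determined.
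\end{lemma}

\begin{proof}
$\mathcal Z$ is a linear functional of the pulled-back perturbation $R^*h$. The modes with a given $\ell$ and parity therefore contribute matrix elements of one irreducible representation of $O(3)$. These representations are all inequivalent, since inversion acts as $(-1)^{\ell+1}$ on axial modes and as $(-1)^\ell$ on polar modes.

In an axial mode, $R$ enters only through $y_j^{\ell m}(R)=\Lambda_j(R^*X_{\ell m})$, where $\Lambda_j$ takes the $j$th Fourier coefficient along the equator. The functionals $\Lambda_j$ have different weights under rotation about the axis, so they are mutually orthogonal. By Schur's relations, the functions $y_j^{\ell m}$ on $O(3)$ are orthogonal to each other and to all polar contributions. Also $\Lambda_k\ne0$, because the harmonic $\sin^k\theta\cos\theta\,e^{ik\phi}$ of degree $\ell$ has nonzero $\theta$ derivative on the equator.

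Since $\mathcal Z$ stays in a finite-dimensional space of functions of $R$, projection onto $y_k^{\ell m}$ commutes with the limit $t\to\infty$. By Proposition \ref{prop:memory}, the constant part of the projection gives $D_{\ell m}$ and its oscillating part gives $A_{\ell m}$.
\end{proof}

For the same reason, finitely many orientations suffice once a bound on $\ell$ is given.

\subsection{Resonant pairs}

A single amplitude says nothing about the object, because it contains the unknown factor $C(\omega)$. We therefore sample one frequency twice. Two radii $r_1,r_2$ in $S$ form a \emph{resonant pair} of frequency $\omega$ if
\begin{equation}
\omega=k\Omega(r_1)=k\Omega(r_2)+\kappa(r_2). \label{pair}
\end{equation}
Write $D=D_{\ell m}(r_1)$ and $A=A_{\ell m}(r_2)$. On $S$, the function $\hat\chi(\omega,\cdot)$ solves
\begin{equation}
r^2\Big(\frac{\hat\chi_x}{r^2}\Big)_x=(\mu^2w-\omega^2)\hat\chi. \label{chiode}
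\end{equation}
Let $c,s$ be the real solutions with $(c,c_x)=(1,0)$ and $(s,s_x)=(0,1)$ at $r_1$. Then $\hat\chi=\hat\chi(r_1)\,c+D\,s$, and so
\begin{equation}
A=\Gamma\,\hat\chi(r_1)+\Gamma_1D,\qquad \Gamma=(\beta c_x-\alpha c)\big|_{r_2},\qquad \Gamma_1=(\beta s_x-\alpha s)\big|_{r_2}. \label{Gamma}
\end{equation}
The real numbers $\Gamma,\Gamma_1$ depend only on the metric in $S$. If $\Gamma\ne0$, the two memories give both $\hat\chi$ and $\hat\chi_x$ at $r_1$, and hence $\hat\chi(\omega,\cdot)$ on all of $S$. Moreover, (\ref{flux}), (\ref{Cu}) and (\ref{Gamma}) yield the exact identity
\begin{equation}
\im(A\bar D)=\vartheta\,\Gamma\,r_1^2\,\omega\,|C(\omega)|^2. \label{identity}
\end{equation}
We say that $S$ \emph{resolves} the multipole $\ell$ if, for every $\omega$ in some open interval, it contains a resonant pair with $\Gamma\ne0$. The two terms of $\Gamma$ compete, so this property needs proof.

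\section{Memory effect in black hole spacetimes}\label{sec3}

\subsection{Schwarzschild spacetime}

With $q=M/r$ we have
\begin{equation}
f=g=1-2q,\qquad \Omega^2=\frac{q}{r^2},\qquad \kappa=\Omega\sqrt{1-6q},\qquad \eta=\frac{2\Omega(1-3q)}{r}.
\end{equation}

\begin{lemma}\label{lem:schw}
For every $\ell\ge2$ and every $r_1>6M$, there is exactly one $r_2>r_1$ satisfying (\ref{pair}). It obeys $r_2<2^{2/3}r_1$, and $\Gamma>0$.
\end{lemma}

\begin{proof}
Put $\nu(r)=\omega/\Omega-k=k[(r/r_1)^{3/2}-1]$. The radius $r_2$ is a zero of $\nu-\sqrt{1-6q}$. This function is convex, negative at $r_1$ and unbounded above, so it has exactly one zero beyond $r_1$, and that zero is simple. Since $\nu(r_2)<1\le k$, we get $r_2<2^{2/3}r_1$. On $[r_1,r_2]$,
\begin{equation}
0\le\nu<1,\qquad q\le\frac{1-\nu^2}{6},\qquad f\ge\frac{2+\nu^2}{3}. \label{range}
\end{equation}
By (\ref{chiode}), as long as $c>0$ the function $P=rc_x/c$ obeys
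\begin{equation}
f\,rP_r=\mu^2f-(k+\nu)^2q+3fP-P^2,\qquad P(r_1)=0 .
\end{equation}
We compare it with $B=\frac12\nu(k+4-\nu^2)$. Using $r\nu_r=\frac32(k+\nu)$, we find
\begin{equation}
f\,r(P-B)_r=Q+(3f-P-B)(P-B),\qquad Q=fT-(k+\nu)^2q-B^2, \label{compare}
\end{equation}
where
\[
4T=4(\mu^2+3B-rB_r)=k^2+3k\nu(1+3\nu)+12\nu+3\nu^3>0 .
\]
We insert the bounds (\ref{range}). The terms in $k^2$ cancel, leaving
\begin{align}
12Q&\ge4T(2+\nu^2)-2(1-\nu^2)(k+\nu)^2-3\nu^2(k+4-\nu^2)^2\nonumber\\
&=k\nu\,(2-6\nu+7\nu^2+15\nu^3)+\nu\,(24-50\nu+18\nu^2+26\nu^3+3\nu^4-3\nu^5).
\end{align}
The first bracket is positive, since $2-6\nu+7\nu^2$ has negative discriminant. We may therefore replace $k$ by $1$. Using $\nu^4\ge\nu^5$ and $41\nu^3\ge40\nu^2-10\nu$, we get
\[
12Q\ge\nu\,(26-56\nu+25\nu^2+41\nu^3)\ge\nu\,(26-66\nu+65\nu^2)\ge0 ,
\]
because the last quadratic also has negative discriminant. Equation (\ref{compare}) now gives $P\ge B\ge0$. In particular $c$ is nondecreasing, so it stays positive on all of $[r_1,r_2]$.

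At $r_2$ we have $\kappa=\nu\Omega$, $6q=1-\nu^2$ and $1-3q>1/2$. Hence
\[
\frac{r\alpha}{\beta}=\frac\nu2\Big[k+3+\frac{(3-\nu)q}{1-3q}\Big]<\frac\nu2\,(k+3+6q)=B\le P .
\]
Therefore $\Gamma=(\beta c/r)(P-r\alpha/\beta)>0$.
\end{proof}

A Schwarzschild shell with $r_a\ge6M$ and $r_b\ge1.6\,r_a$ thus resolves every multipole. Let $u_{\rm S}$ be the solution $u_-$ of the Schwarzschild black hole, and let $D_{\rm S},A_{\rm S}$ be the amplitudes computed from $\hat\chi=ru_{\rm S}$. By (\ref{identity}), the benchmark ratio
\begin{equation}
\zeta_{\rm S}=A_{\rm S}/D_{\rm S}\qquad\text{satisfies}\qquad \im\zeta_{\rm S}>0 .
\end{equation}

\subsection{Other exterior geometries}

Hair does not destroy this property at large distance.

\begin{lemma}\label{lem:far}
Suppose $f=1-2M/r+O(r^{-2})$ with $M>0$, where the expansion may be differentiated twice, and suppose $g\to1$. For each $\ell$ and all sufficiently large $r_a$, the shell $r_a<r<2r_a$ resolves $\ell$ through pairs with $\Gamma>0$.
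\end{lemma}

\begin{proof}
By (\ref{freq}), $r^3\Omega^2\to M$, $\kappa/\Omega\to1$ and $r\eta/\Omega\to2$. So each large $r_1$ has a partner with $r_2/r_1\to\sigma=(1+1/k)^{2/3}<1.6$, and $\omega r_1\to0$. In the variable $z=r/r_1\in[1,2]$, the first order system equivalent to (\ref{chiode}) converges uniformly to that of $(c_z/z^2)_z=\mu^2c/z^4$. Hence, together with the first derivative,
\[
c\to\frac{kz^{k+3}+(k+3)z^{-k}}{2k+3}.
\]
Since $r_2^2\alpha\to\mu^2$ and $r_2\beta\to2k$,
\begin{equation}
r_2^2\,\Gamma\to\frac{\mu^2}{2k+3}\Big[k\sigma^{k+3}-3(k+1)\sigma^{-k}\Big]. \label{farGamma}
\end{equation}
This is positive exactly when $(1+1/k)^{(4k+3)/3}>3$. As $\ln(1+1/k)>2/(2k+1)$, the logarithm of the left side exceeds $4/3>\ln3$.
\end{proof}

Lemmas \ref{lem:schw} and \ref{lem:far} use only the metric between the two orbits. They apply equally to horizonless objects with these exteriors.

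\section{Memory effect in stellar and wormhole spacetimes}\label{sec4}

\subsection{Stars and other objects with a Schwarzschild exterior}

We can now distinguish a star from a black hole using two radii.

\begin{theorem}\label{thm:phase}
Take a resonant pair with $\Gamma>0$, such as those of Lemmas \ref{lem:schw} and \ref{lem:far}, and a mode for which $(D,A)\ne(0,0)$.
\begin{enumerate}
\item The ratio $\zeta=A/D$ does not depend on the pulse or on $m$.
\item For a star, $\zeta$ is real or infinite. For a black hole or a wormhole, $\im\zeta>0$.
\item Suppose the pair lies in a Schwarzschild exterior. Define the reflectivity $\mathcal R(\omega)$ by $u_-\propto u_{\rm S}+\mathcal R\,\bar u_{\rm S}$ there. Then
\begin{equation}
\frac{\zeta-\zeta_{\rm S}}{\zeta-\bar\zeta_{\rm S}}=-\mathcal R\,\frac{\bar D_{\rm S}}{D_{\rm S}},\qquad
|\zeta-\zeta_{\rm S}|\ge\frac{2|\mathcal R|}{1+|\mathcal R|}\,\im\zeta_{\rm S}. \label{mobius}
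\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{Cu}), the pulse enters $D$ and $A$ only through the common factor $C(\omega)\ne0$. This proves the first statement, and (\ref{identity}) proves the second.

For the third, (\ref{flux}) shows that $\mathcal R$ is well defined and $|\mathcal R|\le1$, with equality exactly for stars. The coefficients in (\ref{DA}) are real, so
\[
\zeta=\frac{A_{\rm S}+\mathcal R\bar A_{\rm S}}{D_{\rm S}+\mathcal R\bar D_{\rm S}} .
\]
This rearranges to the equality in (\ref{mobius}). The inequality follows from $|\zeta-\bar\zeta_{\rm S}|\ge2\im\zeta_{\rm S}-|\zeta-\zeta_{\rm S}|$.
\end{proof}

In particular, every star with a Schwarzschild exterior has $|\zeta-\zeta_{\rm S}|\ge\im\zeta_{\rm S}$. This gap does not close as the surface approaches $2M$.

\subsection{Damour-Solodukhin wormhole}

This wormhole \cite{DS}, one of the examples of \cite{source}, consists of two copies of $r\ge2M$ with
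\begin{equation}
g=1-\frac{2M}{r},\qquad f=\frac{g+\lambda^2}{1+\lambda^2}.
\end{equation}
Fix $\ell$ and a frequency $\omega$ belonging to a pair of Lemma \ref{lem:schw}. The Schwarzschild roots of (\ref{pair}) are simple. For small $\lambda$ the wormhole therefore has a pair at the same frequency, which depends continuously on $\lambda$ and tends to the Schwarzschild pair. Let $\zeta_\lambda$ be its memory ratio.

For Schwarzschild write $u_+\sim ae^{i\omega x}+be^{-i\omega x}$ as $x\to-\infty$, so that $|a|^2-|b|^2=1$. We assume $b\ne0$, meaning that the black hole does not absorb this frequency completely. This holds for all small $\omega$, where the absorption probability $|a|^{-2}$ tends to zero \cite{Page}.

\begin{theorem}\label{thm:DS}
As $\lambda\to0$, $\zeta_\lambda$ approaches the circle $|\zeta-\zeta_{\rm S}|=|b/a|\,|\zeta-\bar\zeta_{\rm S}|$ and winds around it infinitely often. In particular $\zeta_\lambda$ does not tend to $\zeta_{\rm S}$, and both $|\zeta_\lambda|-|\zeta_{\rm S}|$ and $\arg\zeta_\lambda-\arg\zeta_{\rm S}$ change sign infinitely often.
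\end{theorem}

\begin{proof}
We make the double-barrier picture of \cite{Bueno} precise. Normalise $x$ to equal the Schwarzschild tortoise coordinate at one fixed radius. Since $dx=dr/\sqrt{fg}$, the throat position $x_0(\lambda)$ is continuous and tends to $-\infty$.

On our side of the throat, $V_\ell=\mu^2f/r^2+2fg/r^2-(fg)_r/(2r)$. As $g\le f\le1$, this gives $|V_\ell|\le(\mu^2+3)f/r^2$, and so
\[
|V_\ell|\,dx\le(\mu^2+3)\frac{dr}{r^2\sqrt g}.
\]
The right side is integrable and independent of $\lambda$. Together with locally uniform convergence, this shows that $V_\ell$, set to zero for $x<x_0$, converges in $L^1(\mathbb R)$ to the Schwarzschild potential. By Gronwall's inequality, $u_+$ and $\partial_xu_+$ differ from their Schwarzschild values by $o(1)$, uniformly on $x\ge x_0$.

By reflection symmetry, a multiple of $u_-$ has Cauchy data $(u_+,-\partial_xu_+)$ at $x_0$. Up to $o(1)$, these are the data of
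\[
a\,e^{2i\omega x_0}u_{\rm S}+b\,e^{-2i\omega x_0}\bar u_{\rm S}.
\]
Gronwall's inequality carries this approximation out to the resonant pair. As in (\ref{mobius}), we obtain
\begin{equation}
\frac{\zeta_\lambda-\zeta_{\rm S}}{\zeta_\lambda-\bar\zeta_{\rm S}}=-\frac ba\,\frac{\bar D_{\rm S}}{D_{\rm S}}\,e^{-4i\omega x_0(\lambda)}+o(1).
\end{equation}
This proves the first claim. The circle lies in the open upper half plane and encloses $\zeta_{\rm S}$, so it has points of larger and smaller modulus, and of larger and smaller argument.
\end{proof}

The one-sided ordering expected in \cite{source} for the prescribed pulse therefore does not carry over to the memory ratio of propagating waves.

\section{Comparison of memory effect in two arbitrary geometries}\label{sec5}

Consider two backgrounds of section \ref{sec2}, not necessarily of the same kind, whose metrics agree on a shell $S$. Each is hit by a pulse, and the pulses may differ. A tilde marks the second background, and we choose the same coordinate $x$ on $S$. We say that the two have the \emph{same memory} if
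\begin{equation}
\mathcal Z(t;r,R)-\tilde{\mathcal Z}(t;r,R)\to0\quad\text{as }t\to\infty,\qquad\text{for all } r\in S,\ R\in O(3). \label{same}
\end{equation}
A multipole $\ell$ is \emph{present} if some axial mode $\psi_{\ell m}$ of the first pulse does not vanish identically on $S$ for $t>0$.

\begin{theorem}\label{thm:main}
Suppose the two backgrounds have the same memory and that $\ell$ is present. Assume one of the following:
\begin{itemize}
\item[(a)] $S$ resolves $\ell$, as in Lemmas \ref{lem:schw} and \ref{lem:far};
\item[(b)] the metric on $S$ is Schwarzschild and $r_a\ge8M$, with $r_b-r_a$ arbitrarily small.
\end{itemize}
Then $x_-=\tilde x_-$, and on $x<x_b$ we have $V_\ell=\tilde V_\ell$ and $\psi_{\ell m}=\tilde\psi_{\ell m}$ for all $m$ and all $t\ge0$.

If these hypotheses hold for two values of $\ell$, then $f=\tilde f$ and $r=\tilde r$ on the whole interval $x_-<x<x_b$.
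\end{theorem}

\begin{proof}
We use twice the following consequence of Schwarz reflection: a holomorphic function on a connected domain that tends to zero along a real boundary interval vanishes identically.

\emph{Step 1: the wave in the shell.} By Lemma \ref{lem:sep}, the amplitudes (\ref{DA}) of the difference $\delta=\hat\chi_{\ell m}-\hat{\tilde\chi}_{\ell m}$ vanish throughout $S$. In case (a), equation (\ref{Gamma}) gives $\delta(\omega,\cdot)=0$ on $S$ for an interval of real $\omega$.

In case (b), we first extend $\delta(\omega,\cdot)$ from $S$ to all $r>2M$ as a solution of the Schwarzschild equation (\ref{chiode}). This is only an auxiliary function, so the actual metrics outside $S$ play no role. It is a combination of two fundamental solutions that are entire in $\omega$ and holomorphic for $\re r>2M$. By Lemma \ref{lem:pulse}, the coefficients are holomorphic for $\im\omega>0$ and continuous up to $\omega>0$.

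For $r>8M$, both $k\Omega$ and $k\Omega+\kappa$ are real analytic with strictly negative derivative. They therefore map a thin strip below any compact subinterval of $(8M,\infty)$ into $\im\omega>0$. So the two amplitudes of $\delta$ are holomorphic functions of $r$ on such strips and are continuous up to the real axis. They vanish on $S$, and hence for all $r>8M$. Lemma \ref{lem:schw} and (\ref{Gamma}) again give $\delta=0$ for an interval of real $\omega$.

In both cases, continuation in $\omega$ now gives
\begin{equation}
Cu_-=\tilde C\tilde u_-\quad\text{on } S,\qquad \im\omega>0. \label{equal}
\end{equation}

\emph{Step 2: removing the pulse.} Choose $m$ for which $\psi_{\ell m}$ is not identically zero on $S$. Then $C$ has only isolated zeros in $\im\omega>0$. Fix $x_*\in S$. By (\ref{equal}), the Weyl functions $\mathfrak m=\partial_xu_-/u_-$ at $x_*$ of the two backgrounds coincide for all non-real $\omega^2$.

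\emph{Step 3: the potential.} We use Bennewitz's proof of the Borg-Marchenko theorem \cite{Bennewitz}, and repeat it because our potentials may contain delta functions. Let $c_*,s_*$ solve (\ref{radial}) with Cauchy data $(1,0)$ and $(0,1)$ at $x_*$. They are entire functions of $\omega^2$ of order at most $1/2$. Put $u=c_*+\mathfrak ms_*$, which is a multiple of $u_-$. Fix $x$ with $\max(x_-,\tilde x_-)<x<x_*$. Since the Weyl functions agree,
\begin{equation}
F(\omega^2):=s_*\tilde c_*-\tilde s_*c_*=\frac{s_*}{\tilde s_*}\,(\tilde s_*\tilde u)-\frac{\tilde s_*}{s_*}\,(s_*u).
\end{equation}
Let $\omega^2\to\pm i\infty$. The potentials are finite measures on $[x,x_*]$, so the Volterra equation gives $s_*\sim\omega^{-1}\sin\omega(x-x_*)$, and thus $s_*/\tilde s_*\to1$.

Up to sign, $s_*u$ is the diagonal Green function of the Dirichlet problem on $(x_-,x_*)$. It has the form $\int d\varrho(e)/(e-\omega^2)$ with a positive measure $\varrho$ on $e\ge0$. Here $\int d\varrho/(1+e)<\infty$, because point evaluation is bounded on the form domain. By dominated convergence $s_*u\to0$, and likewise $\tilde s_*\tilde u\to0$.

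So $F$ is entire of order at most $1/2$ and tends to zero along the imaginary axis. By the Phragm\'en-Lindel\"of and Liouville theorems, $F=0$. Now take $\omega^2<0$. Positivity of the quadratic form implies $s_*,\tilde s_*<0$ for $x<x_*$. Differentiating $c_*/s_*=\tilde c_*/\tilde s_*$ in $x$ gives $s_*^{-2}=\tilde s_*^{-2}$. Hence $s_*=\tilde s_*$, and (\ref{radial}) gives $V_\ell=\tilde V_\ell$ on the common interval.

A finite endpoint is a non-integrable singularity of the potential, so it cannot be an interior point for the other background. Therefore $x_-=\tilde x_-$. Equation (\ref{equal}) then extends to all $x<x_b$, and uniqueness of the Laplace transform gives $\psi_{\ell m}=\tilde\psi_{\ell m}$.

\emph{Step 4: the metric.} Given two multipoles $\ell\ne\ell'$, equation (\ref{pot}) yields
\begin{equation}
w=\frac{V_\ell-V_{\ell'}}{\ell(\ell+1)-\ell'(\ell'+1)},\qquad \Big(\frac1r\Big)_{xx}=(V_\ell-\mu^2w)\,\frac1r,\qquad f=wr^2 .
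\end{equation}
The middle equation is linear in $1/r$, and its Cauchy data on $S$ are the same for both backgrounds. Hence $r=\tilde r$ and $f=\tilde f$.
\end{proof}

For example, take an object with a Schwarzschild exterior. If it reproduces the memory of a Schwarzschild black hole for one pulse with two axial multipoles, on any thin vacuum shell beyond $8M$, then its metric is Schwarzschild all the way down to a horizon.

The number of multipoles cannot be reduced unless something is known about the matter. Let $\rho$, $p_\parallel$ and $p_\perp$ be the density, radial pressure and tangential pressure.

\begin{proposition}\label{prop:one}
(i) For every background, shell and $\ell$, there are infinitely many different interior metrics that have the same memory for all axial pulses of multipole $\ell$.

(ii) One multipole suffices in Theorem \ref{thm:main} if $f,r$ are $C^1$ in both backgrounds and both obey the same relation $p_\perp=\mathcal F(\rho,p_\parallel)$, with $\mathcal F$ locally Lipschitz.
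\end{proposition}

\begin{proof}
(i) Let $\tilde r-r$ be a $C^2$-small smooth bump supported in a smooth part of $x<x_a$. Set $\tilde f=\tilde r^2[V_\ell-\tilde r(1/\tilde r)_{xx}]/\mu^2$, which is positive and equals $f$ outside the bump. Then $\tilde V_\ell=V_\ell$. Equal initial data give the same $\psi$, and hence the same perturbation (\ref{pert}) on $S$.

(ii) With $f=e^{2\Phi}$, equation (\ref{pot}) and the Einstein equations read
\begin{gather*}
r_{xx}=\frac{2r_x^2+\mu^2f}{r}-rV_\ell,\qquad \Phi_{xx}=8\pi f\,\mathcal F(\rho,p_\parallel)-\frac{r_{xx}}{r},\\
8\pi\rho=\frac1{r^2}-\frac{2rr_{xx}+r_x^2-2rr_x\Phi_x}{fr^2},\qquad 8\pi p_\parallel=-\frac1{r^2}+\frac{r_x^2+2rr_x\Phi_x}{fr^2}.
\end{gather*}
Once $V_\ell$ is known, this is a second order system for $(r,\Phi)$. It is locally Lipschitz in the unknowns and piecewise continuous in $x$, so the data on $S$ fix its solution.
\end{proof}

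Part (ii) covers perfect fluids with an unknown equation of state, where $p_\perp=p_\parallel$. It also covers static scalar fields with an unknown potential, where $p_\perp=-\rho$.

\section{Conclusion}\label{sec6}

We have computed the displacement and velocity memory that a propagating pulse leaves on circular geodesics. At a resonant pair of radii the two memories sample the same frequency, and the unknown waveform cancels from their ratio. At one frequency this ratio tells whether the object takes in energy and gives its reflectivity. Over a shell, and for two multipoles, the memory fixes the entire static geometry inside. The restriction in \cite{source} to objects with different exteriors thus comes from prescribing the pulse.

The results have limits. They are of first order in the amplitude and assume (\ref{RW}). Viscous or elastic matter, and theories in which axial modes couple to other fields, require different wave equations. For the braneworld, dilaton and Kalb-Ramond metrics, the theorems apply only to the extent that (\ref{RW}) describes the perturbations. Five-dimensional metrics, and metrics with no stable circular orbits, are not covered.

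The results also concern exact late-time data. By causality, a very compact object acts like a black hole until the wave has returned from its interior, and the trapped radiation can take much longer to escape \cite{CD}. In Theorems \ref{thm:phase} and \ref{thm:DS}, the limit $t\to\infty$ is taken at fixed compactness. Theorem \ref{thm:main} uses analytic continuation and gives no stability against noise. Theorem \ref{thm:phase} needs no continuation, but its signal is small. As a leading-order estimate for $\ell=2$ and $r_1\gg M$, inserting the static solution $u_{\rm S}\approx(r/2M)^3$ into (\ref{DA}) and using (\ref{identity}) and (\ref{farGamma}) gives $\arg\zeta_{\rm S}\approx1.3\,(M/r_1)^{13/2}$. We make no claim that planned detectors can measure it.

A natural next problem is rotation. Circular orbits can then no longer be reoriented freely, so Lemma \ref{lem:sep} would need a replacement.

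\begin{thebibliography}{99}
\bibitem{LIGO} B. P. Abbott et al. (LIGO Scientific, Virgo), Phys. Rev. Lett. 116, 061102 (2016).
\bibitem{EHT} K. Akiyama et al. (Event Horizon Telescope), Astrophys. J. Lett. 875, L1 (2019).
\bibitem{CP} V. Cardoso and P. Pani, Living Rev. Rel. 22, 4 (2019).
\bibitem{ZP} Ya. B. Zel'dovich and A. G. Polnarev, Sov. Astron. 18, 17 (1974).
\bibitem{BG} V. B. Braginsky and L. P. Grishchuk, Sov. Phys. JETP 62, 427 (1985).
\bibitem{FGHN} \'E. \'E. Flanagan, A. M. Grant, A. I. Harte and D. A. Nichols, Phys. Rev. D 99, 084044 (2019).
\bibitem{CBC} I. Chakraborty, S. Bhattacharya and S. Chakraborty, Phys. Rev. D 106, 104057 (2022).
\bibitem{source} S. Bhattacharya and S. Ghosh, ``Gravitational wave memory for a class of static and spherically symmetric spacetimes,'' arXiv:2309.04130.
\bibitem{AK} R. Acharyya and S. Kar, ``Displacement memory in regular black hole spacetimes,'' arXiv:2602.15523.
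\bibitem{Mark} Z. Mark, A. Zimmerman, S. M. Du and Y. Chen, ``A recipe for echoes from exotic compact objects,'' arXiv:1706.06155.
\bibitem{Bueno} P. Bueno, P. A. Cano, F. Goelen, T. Hertog and B. Vercnocke, Phys. Rev. D 97, 024040 (2018).
\bibitem{CRK} V. Cardoso, A. del R\'io and M. Kimura, ``Distinguishing black holes from horizonless objects through the excitation of resonances during inspiral,'' arXiv:1907.01561.
\bibitem{CD} V. Cardoso and F. Duque, ``Resonances, black hole mimickers and the greenhouse effect: consequences for gravitational-wave physics,'' arXiv:2204.05315.
\bibitem{Deppe} N. Deppe et al., ``Signatures of quantum gravity in gravitational wave memory,'' arXiv:2502.20584.
\bibitem{VK} S. H. V\"olkel and K. D. Kokkotas, ``Ultra compact stars: reconstructing the perturbation potential,'' arXiv:1704.07517; ``Wormhole potentials and throats from quasi-normal modes,'' arXiv:1802.08525.
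\bibitem{DN} T. Daud\'e and F. Nicoleau, Ann. Henri Poincar\'e 12, 1 (2011).
\bibitem{ASSV} S. Antonini, P. Simidzija, B. Swingle and M. Van Raamsdonk, ``Can one hear the shape of a wormhole?,'' arXiv:2207.02225.
\bibitem{Mashhoon} B. Mashhoon, Astrophys. J. 223, 285 (1978).
\bibitem{Turner} M. S. Turner, Astrophys. J. 233, 685 (1979).
\bibitem{CB} J. Y. Chung and D. A. Blaser, J. Acoust. Soc. Am. 68, 907 (1980).
\bibitem{Feiz} A. Feizmohammadi, ``Reconstruction of 1-D evolution equations and their initial data from one passive measurement,'' arXiv:2501.10590.
\bibitem{Borg} G. Borg, in Proceedings of the 11th Scandinavian Congress of Mathematicians (Oslo, 1952), p. 276.
\bibitem{Marchenko} V. A. Marchenko, Dokl. Akad. Nauk SSSR 72, 457 (1950).
\bibitem{Bennewitz} C. Bennewitz, ``A proof of the local Borg-Marchenko theorem,'' Commun. Math. Phys. 218, 131 (2001).
\bibitem{RW} T. Regge and J. A. Wheeler, Phys. Rev. 108, 1063 (1957).
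\bibitem{GS} U. H. Gerlach and U. K. Sengupta, Phys. Rev. D 19, 2268 (1979).
\bibitem{BNV} P. Boonserm, T. Ngampitipan and M. Visser, ``Regge-Wheeler equation, linear stability, and greybody factors for dirty black holes,'' arXiv:1305.1416.
\bibitem{CF} S. Chandrasekhar and V. Ferrari, Proc. R. Soc. Lond. A 432, 247 (1991).
\bibitem{BKZ} K. A. Bronnikov, R. A. Konoplya and A. Zhidenko, Phys. Rev. D 86, 024028 (2012).
\bibitem{Pani} P. Pani, E. Berti, V. Cardoso, Y. Chen and R. Norte, Phys. Rev. D 80, 124047 (2009).
\bibitem{DS} T. Damour and S. N. Solodukhin, Phys. Rev. D 76, 024016 (2007).
\bibitem{Page} D. N. Page, Phys. Rev. D 13, 198 (1976).
\end{thebibliography}

\end{document}
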